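# All or Nothing: Tight Approximation Thresholds for Polynomial Turing Kernels

Claude

*Autonomous unpublished manuscript*

## Abstract

A polynomial Turing kernel solves a parameterized problem in polynomial time, using an oracle on queries whose size is polynomial in the parameter. We determine how well such algorithms can approximate four basic problems. Consider the ratio $k^{1-\varepsilon}$ for Directed $k$-Path and, with the universe size $n$ as parameter, the ratios $(1-\varepsilon)\ln n$ for Set Cover, $1-1/e+\varepsilon$ for Max Coverage and $n^{1/2-\varepsilon}$ for Set Packing. We prove that a polynomial Turing kernel attains any one of these ratios if and only if every problem in WK[1] has an *exact* polynomial Turing kernel. So the oracle either gives essentially no advantage over greedy algorithms, or allows all four problems to be solved optimally.

Many-to-one approximate kernels of polynomial size attain none of these ratios unless NP ⊆ coNP/poly. This provides tight constant and tight logarithmic thresholds for lossy kernelization, which the survey of Feldmann et al. lists as missing.

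## 1 Introduction

Kernelization is the theory of preprocessing with a guarantee. A polynomial kernel replaces an instance with parameter $k$, in polynomial time, by an equivalent instance of size $k^{O(1)}$. By results of Bodlaender et al. [BDFH] and Fortnow and Santhanam [FS], many fixed-parameter tractable problems have no such kernel unless NP ⊆ coNP/poly. Two relaxations get around this obstacle.

The first allows many small instances in place of one. Fernau et al. [FFL+] showed that $k$-Leaf Out-Branching reduces to linearly many cubic kernels, although it has no polynomial kernel unless the polynomial hierarchy collapses. They asked which other problems have such *Turing kernels*, and how to rule them out. Further examples followed, including long paths in planar graphs [Jan]. For lower bounds, Hermelin et al. [HKS+] introduced the class WK[1] and conjectured that its complete problems have no polynomial Turing kernels. Connected Vertex Cover is complete for this class, as is Set Cover parameterized by the universe size.

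The second relaxation allows a loss in the quality of the solution. Lokshtanov et al. [LPRS] showed that Connected Vertex Cover has a $(1+\varepsilon)$-approximate polynomial kernel for every $\varepsilon>0$. Thus WK[1]-hardness by itself says nothing about approximation. They also ruled out many-to-one kernels of constant ratio for Longest Path and Set Cover. Feldmann et al. [FKLM, Section 5.3] point out that examples with a tight constant or logarithmic ratio are missing.

Hols, Kratsch and Pieterse [HKP] combined the two relaxations and obtained approximate Turing kernels for many problems parameterized by treewidth. Kratsch and Kunz [KK] proved lower bounds for domination problems, based on the higher class MK[2]. They also proposed approximate Turing kernels as an approach to long paths and cycles. This raises the question of how much the two relaxations together can achieve for problems inside WK[1].

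We study four such problems. In Directed $k$-Path we seek a long path in a digraph, where a path on $\ell$ vertices has value $\min(k,\ell)$. The other three take a family of nonempty subsets of an $n$-element universe, with $n$ as the parameter. Set Cover asks for the fewest sets covering the universe. Max Coverage asks to cover the most elements with a given number of sets. Set Packing asks for the most pairwise disjoint sets.

The classical hardness results for these problems [BHK, DS, Fei, Mos] give no kernel lower bounds. They reduce from SAT with a parameter polynomially related to the whole input, which a kernel may simply hand to its oracle. Recent work on Set Cover parameterized by the solution size [GR, LZ] concerns a different regime. For example, the gap in [LZ] needs a universe exponential in that size.

**Our contribution.** We prove that every ratio in the last column of Table 1 is as hard for Turing kernels as solving all of WK[1] exactly (Theorem 6.1). We do not prove the conjecture of [HKS+]. We show that each of the four lower bounds is equivalent to it, so no weaker hypothesis can suffice. For many-to-one kernels the same bounds follow from NP ⊄ coNP/poly (Theorem 6.2).

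| Problem | Ratio in polynomial time | Ratio excluded for kernels and Turing kernels |
|---|---|---|
| Directed $k$-Path | $k$ (trivial) | $k^{1-\varepsilon}$ |
| Set Packing | $O(\sqrt n)$ [HKT] | $n^{1/2-\varepsilon}$ |
| Set Cover | $1+\ln n$ [Joh] | $(1-\varepsilon)\ln n$ |
| Max Coverage | $1-1/e$ [NWF] | $1-1/e+\varepsilon$ |

*Table 1: Our results.*

A problem in WK[1] is essentially a small formula with a few lookups into a huge table. The difficulty is to create a gap while keeping the size of the table out of the parameter. Two new constructions do this.

For paths, we arrange the switches of Fortune, Hopcroft and Wyllie [FHW] along a tree, so that a solution visits only one branch. For covering problems, we replace two-prover games by *nested games*. These test a proof and a table entry at different levels of a decision tree, and we show that the nesting loses nothing in the constant in front of $\ln n$. In particular, we recover the optimal NP-hardness of Set Cover [DS, Mos], under randomized reductions, without a parallel repetition theorem.

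## 2 Preliminaries

Paths are simple, and $\log$ is binary. Following [HKS+], a *polynomial Turing kernel* is a deterministic polynomial-time algorithm that queries an arbitrary fixed language on strings of length polynomial in the parameter. The queries may be adaptive.

Such a kernel is *$\alpha$-approximate* if it outputs a solution within a factor $\alpha$ of the optimum, for all large enough values of the parameter. For Max Coverage we write ratios as fractions of the optimum. This definition includes the approximate kernels of [LPRS] and [HKP], because the oracle can supply the bits of an optimal solution to any small instance.

The class WK[1] is closed under polynomial-time reductions that increase the parameter polynomially, and these reductions preserve polynomial Turing kernels. Clique with parameter $k\log|V|$ is complete for it [HKS+]. We start from the following variant.

> **Table-Sat.** The input is a nonempty set $T\subseteq\{0,1\}^d$, given by its $2^d$-bit characteristic vector, and a CNF formula $\varphi$ on $bd$ variables. Are there $a_1,\dots,a_b\in T$ whose concatenation satisfies $\varphi$? The parameter is an integer $N\ge bd+|\varphi|$, given in unary.

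Throughout, $m=2^d+N$, so that $\log m=O(N)$. We may assume that $N$ exceeds any given constant.

**Lemma 2.1.** *Table-Sat is WK[1]-hard.*

**Proof.** Take a Clique instance with $k\ge2$ and at least one edge. Name the vertices by strings of $\lceil\log|V|\rceil$ bits, and let $T$ be the set of ordered pairs of adjacent vertices. Use one block for each pair $i<j$ in $[k]$, meant to hold the $i$th and $j$th vertices of the clique. The formula says that all half-blocks referring to the same index are equal. $\square$

**Definition 2.2.** A *gap reduction of ratio $\alpha$* to an optimization problem is a randomized algorithm running in time $m^{O(1)}$. It maps an instance of Table-Sat to a threshold and an instance with parameter $N^{O(1)}$, such that:

- for a yes-instance, the optimum is always at least as good as the threshold;
- for a no-instance, with probability at least $2/3$, no solution is within a factor $\alpha$ of the threshold.

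We need two results on proof checking. The first is the low-degree test of Arora and Sudan [AS], in a form that follows from Harsha et al. [HKSS]. The *agreement* of two functions is the fraction of points on which they are equal.

**Proposition 2.3.** *There is a constant $c_0$ such that the following holds whenever $\Delta\ge1$, $0<\theta<1/2$ and $q\ge(2\Delta/\theta)^{c_0}$. Let $f:\mathbb F_q^w\to\mathbb F_q$. Suppose that on a random line, the expected best agreement of $f$ with a univariate polynomial of degree at most $\Delta$ is at least $2\theta$. Then $f$ has agreement at least $\theta$ with some polynomial of total degree at most $\Delta$.*

The second is the existence of PCPs of proximity [BGH+, Din].

**Proposition 2.4.** *Fix $\rho>0$. From a Boolean circuit $C$ one can construct in polynomial time a non-adaptive verifier that uses $O(\log|C|)$ random bits and reads $O(1)$ bits of an input $x$ and of a proof of length $|C|^{O(1)}$. If $C$ accepts $x$, then some proof is always accepted. If $x$ has relative distance more than $\rho$ from every accepted input, then every proof is rejected with probability at least $1/2$.*

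## 3 A Gap for Directed $k$-Path: Switches along a Tree

We first reduce Table-Sat to finding two disjoint paths in a digraph that has no long path at all. We then amplify. The two paths are called *red* and *blue*, and are denoted by $R$ and $Q$.

### 3.1 Switches and Rooms

The following gadget is due to [FHW]. A *switch* has four ports $\rho,\rho',\beta,\beta'$ and six further vertices $x_i,y_i,z_i$, $i\in\{0,1\}$. For both values of $i$ it has the arcs

$$\rho\to y_{1-i}\to z_i\to\rho',\qquad \beta\to x_i\to y_i\to\beta',\qquad z_i\to x_i .$$

The arc $z_0x_0$ is the *key lane* and $z_1x_1$ is the *gate lane*. One external arc enters each of $\rho,\beta,z_0,z_1$, and one leaves each of $\rho',\beta',x_0,x_1$. There are no other external arcs. The switch is *set* if, for some $i$, the path $R$ contains $\rho y_{1-i}z_i\rho'$ and $Q$ contains $\beta x_iy_i\beta'$.

**Lemma 3.1** ([FHW]). *Let $R$ and $Q$ be vertex-disjoint paths with endpoints outside a switch, such that $\rho\in R$ and $\beta'\in Q$. Then the switch is set and at most one of its lanes is used. A path that uses a lane, or one of the two external arcs at its ends, uses all three of these arcs.*

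**Proof.** The path $Q$ enters $\beta'$ from some $y_i$. Hence $R$ continues from $\rho$ to $y_{1-i}$ and then to $z_i$. It follows that $Q$ enters $y_i$ from $x_i$, that $R$ leaves $z_i$ for $\rho'$, and that $Q$ enters $x_i$ from $\beta$. Neither $z_ix_i$ nor its external arcs can now be used. At $z_{1-i}$ and $x_{1-i}$, only the lane and its two external arcs remain available. $\square$

A *room* consists of switches $S_1,\dots,S_g$, where $g\ge0$, and four more vertices. A red chain leads from the *red entrance* through the ports $\rho,\rho'$ of $S_1,\dots,S_g$ to the *fork*. A blue chain leads from the *blue entrance* through the ports $\beta,\beta'$ of $S_g,\dots,S_1$ to the *blue exit*. Consecutive items of a chain are joined by one arc. Applying Lemma 3.1 to $S_1,\dots,S_g$ in turn gives the following.

**Observation 3.2.** *Let $R$ and $Q$ be disjoint paths with endpoints outside a room. If $R$ contains the red entrance and $Q$ contains the blue exit, then all switches of the room are set, $R$ contains the fork, and $Q$ contains the blue entrance.*

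In this case we say that the room is set. To *join $u$ to $v$ through* a list of lanes means to add the arcs that string these lanes into a path from $u$ to $v$. For the empty list we add the arc $uv$.

### 3.2 Two Disjoint Paths in a Digraph without Long Paths

Number the variables $p=1,\dots,P$, where $P=bd$. Write $p=(i,\ell)$ if the variable lies in block $i$ and is preceded there by $\ell$ variables. The digraph $D$ has *hubs* $s_0,\dots,s_{P+1}$ and $t_0,\dots,t_{P+1}$, two more hubs $s_p^0,s_p^1$ for each variable $p$, and the following parts.

1. **The main room** has a switch for each occurrence of a literal in $\varphi$. Add arcs from $s_0$ to its red entrance, from its fork to $s_1$, from $t_1$ to its blue entrance, and from its blue exit to $t_0$. Join $s_p^c$ to $s_{p+1}$ through the key lanes of all occurrences that are false when variable $p$ has value $c$.

2. **The clauses.** If there are $f$ clauses, add hubs $s_{P+2},\dots,s_{P+f+1}$, and put $s^*=s_{P+f+1}$. For each occurrence in clause $j$ separately, join $s_{P+j}$ to $s_{P+j+1}$ through its gate lane.

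3. **The rooms of $p=(i,\ell)$.** There is a room $(i,w)$ for each $w\in\{0,1\}^\ell$. It has a switch for every triple $(p',\text{colour},c)$, where $p'>p$ is a variable of block $i$ and $c$ is a bit. Add an arc from its blue exit to $t_p$. For each bit $c$, join its fork to $s_p^c$ through the key lanes of all its switches with bit $1-c$. If $\ell=d-1$, the room has no switches, and we omit this connection when $wc\notin T$.

4. **The corridors of $p=(i,\ell)$.** For each colour there is a binary out-tree with a vertex for every string $w$ of length at most $\ell$. Vertex $w$ is joined to $wc$ through the gate lane of the switch $(p,\text{colour},c)$ of room $(i,w)$. The red root has an arc from $s_p$, and the blue root has an arc from $t_{p+1}$. Each leaf $w$ has an arc to the entrance of its colour in room $(i,w)$.

The digraph has size $m^{O(1)}$. Both colours move *down* the tree, and they run against each other only inside a room. This is what keeps all paths short.

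**Lemma 3.3.** *Every path of $D$ has at most $M=O(N^3)$ vertices.*

**Proof.** Let the *cell* $(i,w)$ consist of room $(i,w)$ and all corridor vertices of block $i$ named $w$. It has $O(d)$ vertices. Every arc between two cells leads from some $(i,w)$ to $(i,wc)$. So a path that stays within the cells has $O(d^2)$ vertices. Only $O(N)$ vertices lie outside the cells. $\square$

**Lemma 3.4.** *The digraph $D$ has disjoint paths $R$ from $s_0$ to $s^*$ and $Q$ from $t_{P+1}$ to $t_0$ if and only if the instance of Table-Sat is a yes-instance.*

**Proof.** Suppose that there is a solution. For $p=(i,\ell)$, let $w$ be the first $\ell$ bits of $a_i$ and let $c$ be the next bit. Route $R$ from $s_p$ along its corridor, through room $(i,w)$, and via $s_p^c$ to $s_{p+1}$. Route $Q$ from $t_{p+1}$ along its corridor and through the same room to $t_p$. Both paths also pass through the main room, and $R$ finishes through one true literal of each clause. No switch has both its lanes in use, so the switches can be set to make the paths disjoint.

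Conversely, let $R$ and $Q$ be given. By Observation 3.2 the main room is set, $s_1\in R$ and $t_1\in Q$. We assign values to the variables in order, maintaining the following invariant. When $p=(i,\ell)$ receives the value $c$, and $w$ lists the earlier values in block $i$, then:

- room $(i,w)$ is set, and $R$ uses all its key lanes with bit $1-c$;
- $R$ uses the key lanes from $s_p^c$ to $s_{p+1}$, and $s_{p+1}\in R$ and $t_{p+1}\in Q$.

Consider the next variable $p=(i,\ell)$, and let $w$ list the earlier values in its block. For each prefix $w'c'$ of $w$, Lemma 3.1 shows that no gate lane of room $(i,w')$ with bit $1-c'$ is used. These lanes are the only way into the subtree of cells rooted at $(i,w'(1-c'))$, so both paths avoid that subtree.

Hence $(i,w)$ is the only room of $p$ that either path can visit. The path $R$ must follow its corridor from $s_p$ to the red entrance of this room. The path $Q$ enters $t_p$ from the blue exit of a room of $p$, and therefore from this room. By Observation 3.2 the room is set.

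From the fork, $R$ follows key lanes to some $s_p^c$ and then to $s_{p+1}$. We give $p$ the value $c$. Tracing $Q$ backwards from the blue entrance along its corridor leads to $t_{p+1}$. This proves the invariant.

The connections omitted in part 3 ensure that every block lies in $T$. Finally, on its way to $s^*$, the path $R$ uses a gate lane of every clause. The key lane of that switch is unused, so the literal is true. $\square$

### 3.3 Amplifying the Gap

We use a recursive construction in the manner of Björklund, Husfeldt and Khanna [BHK].

**Theorem 3.5.** *For every $\varepsilon>0$, Directed $k$-Path has a deterministic gap reduction of ratio $k^{1-\varepsilon}$.*

**Proof.** We define digraphs $H_j$, each with an entry and an exit. Let $H_0$ be a single vertex. Build $H_j$ from a copy of $D$ and two copies $H',H''$ of $H_{j-1}$. Add arcs from $s^*$ to the entry of $H'$, from the exit of $H'$ to the entry of $H''$, and from the exit of $H''$ to $t_{P+1}$. The entry of $H_j$ is $s_0$ and its exit is $t_0$. For a yes-instance, induction gives a path from entry to exit with at least $2^j$ vertices.

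Now take a no-instance. By Lemma 3.4, a path from entry to exit never leaves the top copy of $D$, so it has at most $M$ vertices. Every path of $H_j$ meets the top copy in at most two subpaths.

A path that starts at the entry can reach $H''$ only after crossing $H'$ from entry to exit. By induction it has at most $3jM+1$ vertices. The same bound holds for paths that end at the exit.

Finally, consider a path contained in neither $H'$ nor $H''$. It meets each of them in at most one subpath starting at the entry and one ending at the exit. So it has at most $2M+4(3(j-1)M+1)\le12jM$ vertices. By induction, this bounds all paths of $H_j$ for $j\ge1$.

Take the least $j\ge1$ with $2^{\varepsilon j}>12jM$. Output $H_j$ with parameter and threshold $k=2^j=N^{O(1)}$. $\square$

Adding an arc from the exit to the entry gives the same gap for long directed cycles.

## 4 A Gap for Set Packing: Spreading the Lookups

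An assignment to Table-Sat may fail because of a single lookup. The next lemma makes it fail on almost all lookups. It uses the classical tools of low-degree extension and restriction to a curve [BFLS, ALM+].

**Lemma 4.1.** *From an instance of Table-Sat one can compute in time $m^{O(1)}$:*

- *a field $K$ of characteristic two with $N^4\le|K|\le16N^4$;*
- *a nonempty table $\mathcal T\subseteq\Gamma=K^{v+1}$, where $v\le d$ and $|\Gamma|=m^{O(1)}$;*
- *a circuit of size $N^{O(1)}$ that decides whether a string $W$ is* valid *and outputs symbols $W_t\in\Gamma$ for all $t\in K$.*

*For a yes-instance, some valid $W$ has $W_t\in\mathcal T$ for all $t$. For a no-instance, every valid $W$ has $W_t\in\mathcal T$ for at most an $N^{-2}$ fraction of the $t$.*

**Proof.** Let $h$ be the power of two in $[N,2N)$. Take $|K|=h^4$, a subset $H\subseteq K$ of size $h$, and $v=\lceil d/\log h\rceil$. Embed $\{0,1\}^d$ in $H^v$ by grouping bits. Let $F:K^v\to K$ be the polynomial of degree less than $h$ in each variable that equals the indicator of $T$ on $H^v$. Let $\mathcal T$ be the graph of $F$. We have $|\Gamma|\le 2^{4d}h^8$.

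Fix distinct $\tau_1,\dots,\tau_b\in K$. A string $W$ describes a curve $\gamma:K\to K^v$ of degree less than $b$ and a polynomial $g:K\to K$ of degree at most $h^2$. It is valid if $\gamma(\tau_1),\dots,\gamma(\tau_b)$ lie in $\{0,1\}^d$ and satisfy $\varphi$, and $g(\tau_i)=1$ for all $i$. Put $W_t=(\gamma(t),g(t))$.

Note that $F\circ\gamma$ has degree at most $bvh\le h^2$. For a yes-instance, pass $\gamma$ through a solution and take $g=F\circ\gamma$. For a no-instance, every valid $W$ has $g\ne F\circ\gamma$. The two polynomials then agree on at most $h^2$ of the $h^4$ points. $\square$

For Set Packing we combine this lemma with the conflict graph of [FGL+] and the sampling argument of [BS92].

**Theorem 4.2.** *For every $0<\varepsilon<1/2$, Set Packing has a gap reduction of ratio $n^{1/2-\varepsilon}$.*

**Proof.** Take binary linear codes $E_1$ for the strings $W$ and $E_2$ for $\Gamma$, of a common length $N^{O(1)}$ and relative distance at least $1/4$. Let $C_t$ be a circuit accepting exactly the pairs $(E_1(W),E_2(W_t))$ with $W$ valid. Apply Proposition 2.4 to $C_t$ with $\rho=1/20$.

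A *certificate* consists of a string $x$ and, for each $t$, a symbol $a_t\in\mathcal T$ and a proof $\pi_t$. It has $J=N^{O(1)}$ bits. A *trial* picks $t$ at random and runs the verifier for $C_t$ on $(x,E_2(a_t))$ and $\pi_t$ independently $\lceil2\log N\rceil$ times. For a yes-instance, some certificate passes all trials.

Suppose that $(x,E_2(a_t))$ is within distance $\rho$ of an accepted input. Then $x$ is within $1/10$ of $E_1(W)$ for a valid $W$, and $a_t=W_t$. This $W$ is determined by $x$. So for a no-instance, every certificate passes a trial with probability at most $2/N^2\le1/N$.

A *test* consists of $c$ independent trials, for a large constant $c$. It reads $c$ symbols $a_t$ and $O(c\log N)$ other bits, so it has $m^{O(1)}$ accepting views. Sample $R=N^c$ tests. For a no-instance, a fixed certificate passes at least $J+3$ of them with probability at most $1/(J+3)!\le2^{-J-2}$. Hence, with probability at least $3/4$, no certificate does.

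The universe has an element for each test. It also has elements $(i,i',z,e)$ for all tests $i<i'$, bit positions $z$ and bits $e$. Thus $n\le JR^2$. Each accepting view of test $i$ gives one set, which contains the element of test $i$. If the view gives position $z$ the value $e$, the set also contains $(i,i',z,e)$ for all $i'>i$, and $(i',i,z,1-e)$ for all $i'<i$.

Two sets are disjoint exactly when they are consistent views of different tests. Pairwise consistent views extend to a certificate. So the optimum is $R$ for a yes-instance, and at most $J+2$ with probability $3/4$ for a no-instance. Since $J$ does not depend on $c$, we have $R/(J+2)>n^{1/2-\varepsilon}$ for large $c$. $\square$

## 5 A Gap for Set Cover: Nested Games

A gap of $\ln n$ requires a test whose error is inverse polylogarithmic. However, each set may encode only a constant number of table entries, since otherwise there would be superpolynomially many sets. The following kind of game meets both demands.

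**Definition 5.1.** A *nested game* has a set $U$ of *sites*, a set of *questions*, and a set of *labels* for each site. A uniformly random pair $\omega$ of a site and a question determines three *nodes* $X_1,X_2,X_3$, of levels 1, 2 and 3. Here $X_3$ determines $X_2$, and $X_2$ determines $X_1$. Each label of the site gives an *answer* $(\alpha_1,\alpha_2,\alpha_3)\in\Sigma^3$ to the question.

The game is *satisfiable* if one can choose a label at each site, and a function $\sigma$ on nodes, so that the answer is always $(\sigma(X_1),\sigma(X_2),\sigma(X_3))$.

Given a list $A(x)\subseteq\Sigma$ for each node $x$, a label *passes* a question if $\alpha_\ell\in A(X_\ell)$ for $\ell=1,2,3$. It is *popular* if it passes at least a $1/B$ fraction of the questions. The game is *$B$-sound* if, for all lists of size at most $B$, at most a $1/B$ fraction of the sites have a popular label.

We build such a game in Section 5.1 and turn it into a set system in Section 5.2.

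### 5.1 Building a Game with Five Lookups

We need a PCP that decodes an output of a circuit while checking that the circuit accepts. This notion is due to Moshkovitz and Raz [MR] and Dinur and Harsha [DH]. The proof of the following version uses standard algebraic methods and is given in Appendix A.

**Lemma 5.2** [⋆]. *There is a constant $c$ with the following property. Let $h\ge2$, $v\ge1$, $0<\delta\le1/2$, and let $q\ge(hv/\delta)^c$ be a power of two. Let $C$ be a circuit of size at most $h^v/c$ with an accept bit and outputs $o_\iota$, each of $\log q$ bits.*

*In time $q^{O(v)}$ one can construct a set $Y$ and, for each $\iota$, a set $\mathcal M_\iota$ of* windows*, whose size depends only on $q$ and $v$. Each window $M$ comes with a map $M:\mathbb F_q^8\to Y$ and a set $\Lambda_M$ of functions $p:\mathbb F_q^8\to\mathbb F_q$. Each $p\in\Lambda_M$ has a decoded value $\mathrm{dec}(p)$ of $\log q$ bits and a description of $(hv)^c\log q$ bits. The set $\Lambda_M$ is given by a circuit of size $q^{O(1)}$ that recognizes the descriptions and computes $\mathrm{dec}(p)$ and all values of $p$. Moreover:*

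1. *For every $\iota$ and every $\zeta$ outside a fixed $q^{-2}$ fraction of $\mathbb F_q^8$, the point $M(\zeta)$ is uniform in $Y$ when $M$ is uniform in $\mathcal M_\iota$.*
2. *For every accepted input $W$ there is $\pi:Y\to\mathbb F_q$ such that $\pi\circ M\in\Lambda_M$ and $\mathrm{dec}(\pi\circ M)=o_\iota(W)$ for all $\iota$ and $M\in\mathcal M_\iota$.*
3. *For all lists $A(y)\subseteq\mathbb F_q$ of size at most $1/\delta$, there is a set $\mathcal W$ of at most $\delta^{-c}$ accepted inputs such that the following holds for every $\iota$ and all but a $\delta$ fraction of $M\in\mathcal M_\iota$. If $p\in\Lambda_M$ has $p(\zeta)\in A(M(\zeta))$ for at least a $\delta$ fraction of the $\zeta$, then $\mathrm{dec}(p)=o_\iota(W)$ for some $W\in\mathcal W$.*

**Lemma 5.3.** *From an instance of Table-Sat one can construct, in time $m^{O(1)}$, a nested game with $N^{O(1)}$ sites. It is satisfiable for a yes-instance and $B$-sound for a no-instance, where $B=\lceil\log^2N\rceil$.*

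**Proof.** Apply Lemma 4.1, and put

$$s=\lceil\sqrt{\log N}\rceil,\qquad \delta_2=\frac1{16B^2s^{10}},\qquad \delta_1=\delta_2^{\,c+1}.$$

Let $q=(\log N)^{O(1)}$ be a power of two, with a sufficiently large constant exponent. For $r=(r_1,r_2)\in K^2$ and $a=(a_0,a_1,\dots)\in\Gamma$, let $\chi_r(a)$ be the first $\log q$ bits of $r_2\sum_j a_jr_1^j$. Two distinct symbols have the same hash $\chi_r$ for at most a $d/|K|+1/q\le2/q$ fraction of the $r$.

*The outer decoder.* Apply Lemma 5.2 to the circuit that accepts valid strings $W$ and has outputs $o_{t,r}(W)=\chi_r(W_t)$. Use error $\delta_1$, field size $q$, $h=\lceil\log N\rceil$ and $v=O(\log N/\log\log N)$. There are $N^{O(1)}$ windows. The sets $\Lambda_M$ are too large to list, so we encode their members once more.

*The inner decoders.* Fix distinct $\xi_1,\dots,\xi_s\in\mathbb F_q$. For a seed $e=(e_1,e_2)\in(\mathbb F_q^8)^2$, the points $\zeta_i=e_1+\xi_ie_2$ are uniform and pairwise independent. For each outer window $M$, take the circuit that accepts the members $p$ of $\Lambda_M$ and has outputs

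$$o_e(p)=\big(p(\zeta_1),\dots,p(\zeta_s),\mathrm{dec}(p)\big).$$

It has polylogarithmic size. Apply Lemma 5.2 to it with error $\delta_2$, field size $q'=q^{s+1}$, $h=2$, and a common $v=O(\log\log N)$. Inner windows and their functions have descriptions of $s(\log\log N)^{O(1)}=o(\log N)$ bits, so we can list them all.

*The base game.* A site is a tuple $(t,r,M,e,M')$. Here $M$ is an outer window for $(t,r)$, and $M'$ is a window for $e$ in the inner decoder of $M$. A label is a pair $(a,p')\in\mathcal T\times\Lambda_{M'}$ such that the last component of $\mathrm{dec}(p')$ is $\chi_r(a)$. A question is a pair $(i,\zeta')\in[s]\times\mathbb F_{q'}^8$. Writing $y_i=M(\zeta_i)$, the nodes and answers are as follows.

| Level | Node | Answer |
|---|---|---|
| 1 | $y_i$ | the $i$th component of $\mathrm{dec}(p')$ |
| 2 | $(y_i,t)$ | $a$ |
| 3 | $(y_i,t,r,M,M'(\zeta'))$ | $p'(\zeta')$ |

*The game.* Take five independent copies of the base game. Sites, labels, questions, nodes and answers are the corresponding 5-tuples. The size bounds follow from the estimates above.

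For a yes-instance, take $W$ from Lemma 4.1 and its outer proof $\pi$. Let $\pi_M$ be the inner proof for $\pi\circ M$. The labels $(W_t,\pi_M\circ M')$ give the answers $\pi(y_i)$, $W_t$ and $\pi_M(M'(\zeta'))$. Each is a function of its node, so the game is satisfiable.

For the rest of the proof, take a no-instance.

**Claim 1.** *Fix $i\ne i'$ in $[s]$ and lists $A_1,A_2,A_3$ of size at most $B$ on the three levels of the base game. At most a $4\delta_2$ fraction of the base sites have a label $(a,p')$ such that*

- *(a) the $i'$th component of $\mathrm{dec}(p')$ lies in $A_1(y_{i'})$;*
- *(b) $a\in A_2(y_i,t)$;*
- *(c) $p'(\zeta')\in A_3(y_i,t,r,M,M'(\zeta'))$ for at least a $\delta_2$ fraction of the $\zeta'$.*

To see the claim, choose a random site. We discard a few unlikely events and show that no such label remains.

Once $t,r,M,\zeta_i$ are fixed, $A_3$ gives lists for the inner decoder of $M$. Lemma 5.2(3) yields a set $\mathcal P\subseteq\Lambda_M$ of size at most $\delta_2^{-c}$. Except with probability $\delta_2$, condition (c) implies that $\mathrm{dec}(p')=o_e(p)$ for some $p\in\mathcal P$.

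By (a), this $p$ satisfies $p(\zeta_{i'})\in A_1(M(\zeta_{i'}))$. The point $\zeta_{i'}$ is uniform and independent of $(t,r,M,\zeta_i)$, and hence of $\mathcal P$. So, except with probability $\delta_2^{-c}\delta_1=\delta_2$, every member of $\mathcal P$ that meets $A_1$ at $\zeta_{i'}$ meets it on at least a $\delta_1$ fraction of the window.

Let $\mathcal W$ be the set that the outer decoder provides for $A_1$. It does not depend on the site. Except with probability $\delta_1$, we conclude that

$$\chi_r(a)=\mathrm{dec}(p)=\chi_r(W_t)\quad\text{for some }W\in\mathcal W.$$

Except with probability $\delta_1^{-c}/N^2$, no $W\in\mathcal W$ has $W_t\in\mathcal T$, and so $a\neq W_t$.

Finally, discard the exceptional values of $\zeta_i$, which have probability $q^{-2}$. By Lemma 5.2(1), $r$ is then independent of $(y_i,t)$. So a member of $A_2(y_i,t)$ has the same hash as a different symbol $W_t$, $W\in\mathcal W$, with probability at most $2B\delta_1^{-c}/q$. Outside this event, (b) fails.

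The discarded events have total probability at most $4\delta_2$ when $q$ and $N$ are large. This proves the claim.

Now fix lists of size at most $B$ for the five-fold game, and consider a popular label. Call $\mathbf i\in[s]^5$ *successful* if the label passes $(\mathbf i,\boldsymbol\zeta')$ for at least a $1/(2B)$ fraction of the tuples $\boldsymbol\zeta'$. There are at least $s^5/(2B)>1$ successful tuples.

Fix distinct $\mathbf i,\mathbf i'$ and a coordinate $g$ in which they differ. Let $E$ be the event that a random site has a label for which both are successful. Choose also the four coordinates of $\boldsymbol\zeta'$ other than $g$ at random. On $E$, with probability at least $1/(4B)$ over this choice, the label passes $(\mathbf i,\boldsymbol\zeta')$ for at least a $1/(4B)\ge\delta_2$ fraction of the values of $\zeta'_g$.

Condition on these four coordinates and on the four base sites other than the $g$th. Project the lists to coordinate $g$, using $\mathbf i'$ at level 1 and $\mathbf i$ at levels 2 and 3. This gives base lists of size at most $B$, for which the $g$th component of the label satisfies (a)–(c). Claim 1 gives $\Pr[E]/(4B)\le4\delta_2$.

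Summing over the pairs $\mathbf i,\mathbf i'$, the fraction of sites with a popular label is at most $16Bs^{10}\delta_2=1/B$. $\square$

### 5.2 From Nested Games to Set Systems

The sets will be the pairs $(u,\lambda)$ of a site and one of its labels. An element is a random decision tree of depth three. With one level this is essentially a partition system of [LY, Fei]. Recursive random set systems also appear in [HK], for a different purpose.

An *element* assigns a node $x(\alpha)$ of level $\ell+1$ to every string $\alpha\in\Sigma^\ell$ with $\ell\le2$, and a pair $\omega(\alpha)$ to every $\alpha\in\Sigma^3$. It is sampled from the top down, independently on different branches:

- $x(\emptyset)$ is distributed as $X_1$;
- $x(\alpha_1)$ is distributed as $X_2$ given $X_1=x(\emptyset)$;
- $x(\alpha_1\alpha_2)$ is distributed as $X_3$ given $X_2=x(\alpha_1)$;
- $\omega(\alpha_1\alpha_2\alpha_3)$ is distributed as $\omega$ given $X_3=x(\alpha_1\alpha_2)$.

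The set $(u,\lambda)$ *hits* $\alpha\in\Sigma^3$ if $\omega(\alpha)$ has site $u$ and $\lambda$ answers its question with $\alpha$. The set covers the element if it hits some $\alpha$.

**Lemma 5.4.** *If the game is satisfiable, then some $|U|$ sets cover every element. If it is $B$-sound, $0<\varepsilon\le1/10$ and $1\le L\le\varepsilon^7B/5$, then every family of at most $L|U|$ sets misses a random element with probability at least $e^{-(1+10\varepsilon)L}$.*

**Proof.** A satisfying labelling hits the string defined by $\alpha_1=\sigma(x(\emptyset))$, $\alpha_2=\sigma(x(\alpha_1))$ and $\alpha_3=\sigma(x(\alpha_1\alpha_2))$.

For the second part, fix the family. Let $\nu$ be the number of chosen labels at the site of $\omega$, so that $\mathbb E\,\nu\le L$. For a node $x$ of level $\ell$ and $\alpha\in\Sigma^\ell$, define

$$\mu(x,\alpha)=\mathbb E\big[\text{number of distinct answers of chosen labels that extend }\alpha\ \big|\ X_\ell=x\big].$$

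Call $(x,\alpha)$ *heavy* if $\mu(x,\alpha)>\varepsilon$. A node $x_3$ of level 3 with ancestors $x_1,x_2$ is *bad* if, for some $\alpha\in\Sigma^3$, all three pairs $(x_\ell,\alpha_1\cdots\alpha_\ell)$ are heavy.

**Claim 2.** *The node $X_3$ is bad with probability at most $\varepsilon^6$.*

Call a node $x$ *overloaded* if $\mathbb E[\nu\mid x]>\varepsilon B$. By Markov's inequality, one of $X_1,X_2,X_3$ is overloaded with probability at most $3L/(\varepsilon B)$. Give overloaded nodes empty lists. Every other node $x$ has at most $B$ heavy strings, and we let $A(x)$ consist of their last symbols.

Suppose that $x_3$ is bad and none of $x_1,x_2,x_3$ is overloaded. At level 3 the quantity $\mu$ is a probability, so given $X_3=x_3$, some chosen label passes with probability more than $\varepsilon$. On the other hand, by soundness, the overall probability that some chosen label passes is at most $1/B+\mathbb E\,\nu/B\le2L/B$. Hence $X_3$ is bad with probability at most $5L/(\varepsilon B)\le\varepsilon^6$, which proves the claim.

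Call a node of level 2 or 1 *bad* if its random child is bad with probability more than $\varepsilon^2$. Nodes that are not bad are *good*. By Markov's inequality, $X_2$ is bad with probability at most $\varepsilon^4$, and $X_1$ with probability at most $\varepsilon^2$.

For $x$ of level $\ell$ and $\alpha\in\Sigma^\ell$, let $\psi(x,\alpha)$ be the probability that no extension of $\alpha$ is hit, given $x(\alpha_1\cdots\alpha_{\ell-1})=x$. The union bound gives $\psi(x,\alpha)\ge1-\mu(x,\alpha)$. For $\ell<3$ and a random child $x'$ of $x$, we have

$$\psi(x,\alpha)=\mathbb E_{x'}\prod_{\gamma\in\Sigma}\psi(x',\alpha\gamma),\qquad \mu(x,\alpha)=\mathbb E_{x'}\sum_{\gamma\in\Sigma}\mu(x',\alpha\gamma).$$

The first identity holds because different branches are independent.

**Claim 3.** *Let $x$ be a good node of level $\ell$. Suppose that every nonempty proper prefix of $\alpha\in\Sigma^\ell$ is heavy at the corresponding ancestor of $x$. Then $\psi(x,\alpha)\ge e^{-\kappa_\ell\mu(x,\alpha)}$, where $\kappa_\ell=1+(10-3\ell)\varepsilon$.*

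We use downward induction on $\ell$, and write $\mu=\mu(x,\alpha)$. If $\mu\le\varepsilon$, then $\psi(x,\alpha)\ge1-\mu\ge e^{-(1+\varepsilon)\mu}$. Otherwise $(x,\alpha)$ is heavy, and so $\ell<3$ because $x$ is good. The induction hypothesis applies to $(x',\alpha\gamma)$ for every good child $x'$. Discarding the bad children and applying Jensen's inequality gives

$$\psi(x,\alpha)\ \ge\ (1-\varepsilon^2)\exp\Big(-\frac{\kappa_{\ell+1}\,\mu}{1-\varepsilon^2}\Big).$$

Now $1-\varepsilon^2\ge e^{-2\varepsilon^2}\ge e^{-2\varepsilon\mu}$ and $\kappa_{\ell+1}/(1-\varepsilon^2)\le\kappa_{\ell+1}+\varepsilon$. This proves the claim.

The element is missed with probability $\mathbb E\prod_\gamma\psi(X_1,\gamma)$, and $\mathbb E\sum_\gamma\mu(X_1,\gamma)\le L$. The same calculation, with $L$ in place of $\mu$, bounds this probability from below by $e^{-(\kappa_1+3\varepsilon)L}=e^{-(1+10\varepsilon)L}$. $\square$

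**Theorem 5.5.** *For every $\varepsilon>0$, Set Cover has a gap reduction of ratio $(1-\varepsilon)\ln n$, and Max Coverage has one of ratio $1-1/e+\varepsilon$.*

**Proof.** We may assume $\varepsilon\le1/10$. Build the game of Lemma 5.3, and let the universe consist of $n$ independent random elements. An element can be sampled in time $m^{O(1)}$, up to an exponentially small statistical error. For a yes-instance, $|U|$ sets always cover the universe.

There are $2^{O(N)}$ sets. So for $L\le N$ there are at most $e^Z$ families of at most $L|U|$ sets, where $Z=N^{O(1)}$ does not depend on $L$. Consider a no-instance.

For Set Cover, use the threshold $|U|$ and take

$$L=\lceil C\ln N\rceil,\qquad n=\big\lceil(Z+2)\,e^{(1+10\varepsilon)L}\big\rceil,$$

where $C$ is a large constant. Lemma 5.4 applies because $L=o(B)$. A fixed family of at most $L|U|$ sets is a cover with probability at most $e^{-Z-2}$. So with probability at least $1-e^{-2}$, none is. Moreover $n=N^{O(1)}$, and $\ln n\le(1+11\varepsilon)L$ for large $C$. The gap is therefore at least $(1-11\varepsilon)\ln n$.

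For Max Coverage, allow $|U|$ sets, use the threshold $n$, and take $L=1$ and $n=\lceil(Z+2)/\varepsilon^2\rceil$. By Hoeffding's inequality, with probability at least $1-e^{-2}$ every allowed family covers at most a fraction

$$1-e^{-(1+10\varepsilon)}+\varepsilon<1-1/e+5\varepsilon$$

of the universe. Rescaling $\varepsilon$ completes the proof. $\square$

## 6 Kernelization Lower Bounds

We now derive the main results. Although some of the reductions are randomized, the first theorem concerns deterministic Turing kernels, exactly as in the conjecture of [HKS+].

**Theorem 6.1.** *For every $0<\varepsilon<1/e$, the following are equivalent.*

1. *Every problem in WK[1] has a polynomial Turing kernel.*
2. *Directed $k$-Path has a $k^{1-\varepsilon}$-approximate polynomial Turing kernel.*
3. *Set Packing has an $n^{1/2-\varepsilon}$-approximate polynomial Turing kernel.*
4. *Set Cover has a $(1-\varepsilon)\ln n$-approximate polynomial Turing kernel.*
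5. *Max Coverage has a $(1-1/e+\varepsilon)$-approximate polynomial Turing kernel.*
6. *All four problems have polynomial Turing kernels that output optimal solutions.*

**Proof.** Assume one of (2)–(5). Given an instance of Table-Sat, run the gap reduction of Theorem 3.5, 4.2 or 5.5, and then the approximate kernel. Accept if the solution is within the given ratio of the threshold. An infeasible Set Cover instance is rejected at once. This procedure always accepts a yes-instance, and it rejects a no-instance with probability at least $2/3$.

For fixed $d$ and $N$ there are $2^{m^{O(1)}}$ instances. So after $m^{O(1)}$ repetitions, a single random string of length $m^{O(1)}$ gives the correct answer on all of them. Add the bits of this string to the oracle. A query for one bit consists of $d$, $N$ and an index, and has length $O(N)$. We obtain a deterministic polynomial Turing kernel for Table-Sat, and Lemma 2.1 gives (1).

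Next assume (1). The class WK[1] contains the $j$-step halting problem for nondeterministic machines of size $S$, with parameter $j\log S$ [HKS+]. After removing duplicates, a set system has at most $2^n$ sets. A machine that stores them in its transition table can guess and check a solution in $n^{O(1)}$ steps. The same argument applies to Directed $k$-Path if $\log|V|\le k$, and otherwise colour coding [AYZ] solves it in polynomial time.

So all four decision problems are in WK[1]. We compute the optimum, and then find a solution by deleting sets or arcs as long as the optimum is unchanged. This gives (6), which implies (2)–(5). $\square$

For many-to-one kernels we use the complementary witness lemma of Dell and van Melkebeek [DvM]. Let $t(s)$ be polynomially bounded. Suppose that a polynomial-time conondeterministic player can decide the OR of $t(s)$ instances of a language, each of length at most $s$, while sending $O(t(s)\log t(s))$ bits in a conversation with an unbounded player who does not see the input. The lemma states that the language is then in coNP/poly.

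**Theorem 6.2.** *Unless NP ⊆ coNP/poly, none of the four problems has a polynomial-size approximate kernel, in the sense of [LPRS], with the ratio stated in Theorem 6.1.*

**Proof.** Take $t$ instances of Clique of length at most $s$. Add universal vertices to make their clique sizes equal, and form the disjoint union. Lemma 2.1 turns it into an instance of Table-Sat that expresses their OR, with $N=(s+\log t)^{O(1)}$.

The first player guesses the random choices of the gap reduction and sends the kernel of the resulting instance. The second player returns an optimal solution, which the first player lifts and compares with the threshold. All branches accept a yes-instance, and some branch rejects a no-instance. The cost is $(s+\log t)^{O(1)}$, which is $O(t)$ when $t$ is a large enough power of $s$. Hence Clique is in coNP/poly. $\square$

The bound for Set Cover carries over to two problems on out-trees. The second has the objective complementary to that of $k$-Leaf Out-Branching.

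**Corollary 6.3.** *Consider weighted Directed Steiner Tree with $k$ terminals, and the problem of finding an out-branching with the fewest internal vertices in a digraph given with a vertex cover of size $k$. Neither has a $(1-\varepsilon)\ln k$-approximate polynomial Turing kernel unless all of WK[1] has polynomial Turing kernels. Neither has a many-to-one polynomial kernel of this ratio unless NP ⊆ coNP/poly.*

**Proof.** Given a feasible Set Cover instance, take a root, an arc of weight 1 from the root to each set, and arcs of weight 0 from each set to its elements. With the $n$ elements as terminals, the cheapest Steiner tree has the weight of a minimum cover. The least number of internal vertices of an out-branching is one more than the size of a minimum cover. The root and the elements form a vertex cover of size $n+1$. As $|U|$ grows with $N$, the gap of Theorem 5.5 is preserved up to a factor $1-o(1)$, and the two proofs above apply. $\square$

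## 7 Conclusion and Discussions

For the four problems studied here, a polynomial Turing kernel that improves substantially on the elementary approximation algorithm would already yield exact polynomial Turing kernels for all of WK[1]. Other WK[1]-complete problems behave very differently, as the approximate kernels for Connected Vertex Cover show. We close with some open problems.

- Can the conjecture of [HKS+] be derived from a classical complexity assumption?
- Is there a structural criterion that tells which WK[1]-complete problems have $(1+\varepsilon)$-approximate polynomial kernels?
- Our path construction relies on arc directions to keep all paths short. On which classes of digraphs is a better ratio possible?

## Appendix A: Proof Moved from Section 5

**Proof of Lemma 5.2.** Write $\mathbb F=\mathbb F_q$, and identify its elements with strings of $\log q$ bits through a basis. Every estimate below that involves $q$ follows from $q\ge(hv/\delta)^c$ when $c$ is large.

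*Arithmetization.* Express the circuit by equations over $\mathbb F$ of degree at most two, each in at most three variables:

- $x^2=x$ for each input;
- $z=1+xy$ for each NAND gate;
- $z=1$ for the accepting gate;
- linear equations that sum the bits of each $o_\iota$, times the basis elements, into one variable $x_\iota$.

Fix $H\subseteq\mathbb F$ of size $h$, and name the variables by points of $H^v$. Place each equation on the ordered triple of its variables, with the newly defined variable last, or on $(x,x,x)$ if it has only one variable $x$. Distinct equations get distinct triples.

Interpolation gives a polynomial $\Phi(u;X_1,X_2,X_3)$ of degree less than $h$ in each coordinate of $u=(u^1,u^2,u^3)\in\mathbb F^{3v}$. For $u\in H^{3v}$ it is the polynomial of the equation placed on $u$, or zero if there is none. A polynomial $f$ on $\mathbb F^v$ satisfies all the equations exactly when $\Phi(u;f(u^1),f(u^2),f(u^3))$ vanishes on $H^{3v}$.

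Let $Z(x)=\prod_{a\in H}(x-a)$. By polynomial division, as in [BS08], this vanishing is equivalent to an identity

$$\Phi\big(u;f(u^1),f(u^2),f(u^3)\big)=\sum_{i=1}^{3v}Z(u_i)\,g_i(u). \tag{1}$$

For an accepted input we can take $\deg f\le vh$ and $\deg g_i\le5vh$. Fix distinct nonzero $\xi_1,\dots,\xi_{3v}\in\mathbb F$, and put $Y=\mathbb F^{1+3v}$ and $\Delta=8vh$. There is then a polynomial $\pi$ on $Y$ of degree at most $\Delta$ with $\pi(0,u)=f(u^1)$ and $\pi(\xi_i,u)=g_i(u)$.

*Windows.* A window for $\iota$ is given by any $u\in\mathbb F^{3v}$ and $y_7,y_8\in Y$. Put $M(\zeta)=\sum_{j=1}^8\zeta_jy_j$, where

$$y_1=(1,0),\qquad y_2=(0,u),\qquad y_{2+j}=(0,u^j,0,0)\ \ (j=1,2,3),\qquad y_6=(0,x_\iota,0,0).$$

Let $\mathbf e_1,\dots,\mathbf e_8$ be the standard basis of $\mathbb F^8$. Let $\Lambda_M$ consist of the polynomials $p$ of degree at most $\Delta$ such that

$$\Phi\big(u;p(\mathbf e_3),p(\mathbf e_4),p(\mathbf e_5)\big)=\sum_iZ(u_i)\,p(\xi_i\mathbf e_1+\mathbf e_2),$$

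and put $\mathrm{dec}(p)=p(\mathbf e_6)$. The size bounds and property (2) are immediate. Property (1) holds unless $\zeta_7=\zeta_8=0$.

*Soundness.* Put $\theta=\delta^3/20$. Let $\mathcal L$ be the set of polynomials $\Psi$ of degree at most $\Delta$ with $\Psi(y)\in A(y)$ for at least a $\theta$ fraction of $y\in Y$. Two distinct members have agreement at most $\Delta/q$. If there were $j=\lceil2/(\delta\theta)\rceil$ members, inclusion–exclusion would give

$$\mathbb E|A(y)|\ge j\theta-j^2\Delta/q>1/\delta,$$

which is impossible. So $|\mathcal L|\le40/\delta^4\le\delta^{-c}$.

Let $A'(y)=A(y)\setminus\{\Psi(y):\Psi\in\mathcal L\}$. For $j\le1/\delta$, let $f_j(y)$ be the $j$th member of $A'(y)$. If there is none, let it be the first coordinate of $y$ raised to the power $\Delta+1$. Every polynomial of degree at most $\Delta$ has agreement less than $\theta+(\Delta+1)/q\le2\theta$ with $f_j$.

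Apply Proposition 2.3 to each $f_j$ and sum over $j$. On a random line, the expected largest fraction of points at which a polynomial of degree at most $\Delta$ takes a value in $A'$ is then at most $4\theta/\delta=\delta^2/5$.

Let $\eta(M)$ be the maximum of $\Pr_\zeta[p(\zeta)\in A'(M(\zeta))]$ over polynomials $p$ of degree at most $\Delta$. This probability is an average over the parameterized lines $\zeta+\lambda\zeta'$, with $\zeta,\zeta'$ uniform in $\mathbb F^8$. Except with probability $2/q$, the vectors $(\zeta_7,\zeta_8)$ and $(\zeta'_7,\zeta'_8)$ are linearly independent. In that case $M(\zeta)$ and $M(\zeta')$ are independent and uniform for random $M$, so they define a uniform line of $Y$ unless $M(\zeta')=0$. Therefore

$$\mathbb E\,\eta(M)\le\delta^2/5+3/q\le\delta^2/4.$$

Thus $\eta(M)<\delta/2$ for all but a $\delta/2$ fraction of the windows.

For such a window, let $p$ meet the lists $A$ on at least a $\delta$ fraction of the points. Then $p$ has agreement at least $\delta/(2|\mathcal L|)>\Delta/q$ with $\Psi\circ M$ for some $\Psi\in\mathcal L$. Hence $p=\Psi\circ M$.

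Finally, each $\Psi\in\mathcal L$ defines $f(x)=\Psi(0,x,0,0)$ and $g_i(u)=\Psi(\xi_i,u)$. If these satisfy identity (1), then $f$ encodes an accepted input $W$. We put $W$ in $\mathcal W$, and $\mathrm{dec}(\Psi\circ M)=o_\iota(W)$ for every $M\in\mathcal M_\iota$.

Otherwise the two sides of (1) are distinct polynomials of degree at most $3\Delta$. Then $\Psi\circ M\in\Lambda_M$ for at most a $3\Delta/q$ fraction of the windows. Summed over $\mathcal L$, this excludes at most a further $\delta/2$ fraction, and property (3) follows. $\square$
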